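\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}\def\CC{\mathbb C}
\def\E{\mathcal E}\def\K{\mathcal K}\def\Dt{\partial_t}\def\eb{\varepsilon}
\def\vol{\operatorname{vol}}
\def\TC{\mathfrak S_1}\def\HS{\mathfrak S_2}

\begin{document}
\title[Sharp dimension estimates for wave equations]
{Sharp dimension estimates for measure-driven wave equations in the limit of weak damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to logarithms, how large the attractor of a forced scalar wave equation on the
three-dimensional torus can be when the damping $\gamma$ tends to zero and the energy stays
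bounded. The classical bound for its dimension is $\gamma^{-3}$, which is optimal for general
systems. We show that the true order for scalar equations is $\gamma^{-1}$. The upper bound
allows forces which are measures in time. It holds for non-linearities of cubic growth and, on
uniformly bounded solutions, for arbitrary non-linearities. The lower bound is attained by smooth
time-periodic forces. For the quintic equation under an energy bound alone we obtain the upper
bound $\gamma^{-3/2}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s.i}
This paper concerns the number of degrees of freedom of the equation
\begin{equation}\label{eq}
\Dt^2u+\gamma\Dt u+(1-\Delta)u+f(u)=\mu(t),\qquad x\in\T^3=(\R/2\pi\Z)^3,
\end{equation}
when the damping coefficient $\gamma\in(0,1]$ is small. The unknown $u$ is real and scalar, and
its state $\xi_u=\{u,\Dt u\}$ lies in $\E=H^1\times L^2$. The force $\mu$ is an $L^2$-valued
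measure in time, so kicks are allowed.

For dissipative non-linearities of at most cubic growth, the attractor theory of \eqref{eq} is
classical, see \cite{BV,CV,GT,Te}. Savostianov and Zelik \cite{SZ} extended the non-autonomous
theory to quintic growth and to measure forces. The long-time dynamics produced by a given force
is carried by its kernel $\K_\mu$, the set of complete bounded trajectories. The degrees of
freedom are counted by the dimension of the section $\K_\mu(0)$, also called the pullback
attractor.

The energy of the kernel may itself grow as $\gamma\to0$. To isolate the effect of the damping,
we fix the energy level. Let $\K^R_\mu$ be the set of solutions on $(-\infty,0]$ such that
$\|\xi_u(t)\|_\E\le R$ for all $t\le0$, and put $\K^R_\mu(t)=\{\xi_u(t):u\in\K_\mu^R\}$. Let
$\K^{R,\infty}_\mu$ consist of those $u\in\K_\mu^R$ which also satisfy $|u|\le R$. If the
equation is dissipative and $R$ exceeds the radius of an absorbing ball, then
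$\K_\mu^R(0)=\K_\mu(0)$.

The volume contraction method gives dimension bounds of order $\gamma^{-3}$. The reason is that
the linearized term $f'(u)v$ can amplify a Fourier mode $k$ at a rate of order $|k|^{-1}$, so
all modes with $|k|\lesssim\gamma^{-1}$ are candidates for instability. Ilyin, Kostianko and
Zelik \cite{IKZ} gave explicit estimates of this order and showed that it is attained by systems
with a non-gradient non-linearity.

The smaller order $\gamma^{-1}$ is known in two special situations. It is the order of the
Lyapunov dimension of a non-trivial attractor of an \emph{autonomous} gradient equation
\cite{IKZ}; there a Lyapunov function drives all trajectories to equilibria. It was also found,
with matching lower bounds, by Turaev and Zelik \cite{TZ} for abstract wave equations whose
non-linearity is a smoothing operator. Equation \eqref{eq} has neither a Lyapunov function nor a
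smoothing non-linearity, and no bounds above the energy level are available uniformly in
$\gamma$. To our knowledge, the correct order was not known for it, even when $f(u)=u^3$.

Our first result is the following. We write $\dim_f$ and $\dim_H$ for the fractal and Hausdorff
dimensions in $\E$, and $\ell=1+\ln(1/\gamma)$. The spaces $M_b$ are recalled in
Section \ref{s.p}.

\begin{theorem}\label{Th.up}
Let $f\in C^3(\R)$ and
\begin{equation}\label{force}
\mu=\mu_1+\gamma\mu_2,\qquad \|\mu_1\|_{M_b(H^1)}+\|\mu_2\|_{M_b(L^2)}\le R.
\end{equation}
If $f'''$ is bounded, then
\begin{equation}\label{main}
\dim_f\K^R_\mu(0)\le C\gamma^{-1}\ell^{16},
\end{equation}
where $C$ depends only on $f$ and $R$. Without any growth restriction on $f$, the same estimate
holds for $\K_\mu^{R,\infty}(0)$.
\end{theorem}

The proof uses the Hamiltonian structure. In the space $H^{1/2}\times H^{-1/2}$, the linearized
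term splits into a skew-adjoint operator, which does not change volumes, and an operator which
couples positive and negative frequencies. We remove the second operator up to a remainder whose
trace norm is bounded, up to logarithms, on each dyadic range of frequencies $|k|\sim K$. Since
$u$ has only finite energy, this requires averaging over time intervals of length up to $K$.
During that time the waves go around the torus many times, and the estimate becomes a problem
about lattice points near thin ellipsoids and hyperboloids. The classical Landau--Hlawka exponent
turns out to be exactly what is needed.

Our second result shows that the power of $\gamma$ in \eqref{main} cannot be improved.

\begin{theorem}\label{Th.low}
Let $f\in C^\infty(\R)$, and assume that $f'(c)>-1$ and $f''(c)\ne0$ for some $c\in\R$. There are
$R,c_0>0$ with the following property. For every small $\gamma$ there is a smooth time-periodic
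force with $\|\mu\|_{M_b(H^1)}\le R$ for which \eqref{eq} has a periodic solution with at least
$c_0/\gamma$ Floquet multipliers outside the unit circle, and
$$\dim_H\K_\mu^{R,\infty}(0)\ge c_0\gamma^{-1}.$$
If $f(u)=u^3$, the force can be chosen with $\|\mu\|_{M_b(H^1)}\le R\gamma$.
\end{theorem}

The force and its period depend on $\gamma$. The solution stays for a long time near an unstable
regime, and its return is tuned so that the accumulated expansion is shared among many modes.
This idea is due to Turaev and Zelik \cite{TZ}, who realized it by perturbing a non-local
non-linearity near a homoclinic loop. Here the local non-linearity is given, and only the force
is at our disposal.

For the cubic equation, forces of size $\gamma$ keep the energy bounded, and we obtain a
two-sided estimate for the whole attractor.

\begin{cor}\label{Cor.cubic}
Let $f(u)=u^3$ and let $G$ be large enough. Then, for all small $\gamma$,
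$$c_0\gamma^{-1}\le\sup\big\{\dim_f\K_\mu(0):\ \|\mu\|_{M_b(L^2)}\le G\gamma\big\}
\le C_G\gamma^{-1}\ell^{16}.$$
\end{cor}

Consider finally the quintic non-linearities of \cite{SZ}:
\begin{equation}\label{quintic}
f\in C^2(\R),\quad f(u)=u^5+h(u),\quad |h''(u)|\le C(1+|u|^q),\quad q<3,\quad h(0)=0.
\end{equation}
For smooth $f$ of this kind, Theorems \ref{Th.up} and \ref{Th.low} give the sharp order on
$\K_\mu^{R,\infty}$. Under an energy bound alone we do not reach the sharp order, but the
energy-to-Strichartz estimate of \cite{SZ} allows us to halve the classical exponent.

\begin{theorem}\label{Th.quintic}
Let $f$ satisfy \eqref{quintic}, let $\|\mu\|_{M_b(H^1)}\le R$, and let $\K_\mu^R$ be formed by
Shatah--Struwe solutions. Then $\dim_f\K_\mu^R(0)\le C\gamma^{-3/2}$, where $C$ depends only on
$f$ and $R$.
\end{theorem}

The optimal exponent in this last case lies between $1$ and $3/2$, and we leave it open. We have
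not tried to optimize the power of $\ell$ in \eqref{main}.

Section \ref{s.p} contains preliminary material. The long-time estimates are proved in
Section \ref{s.long} and applied to volumes in Section \ref{s.vol}. The upper bounds follow in
Section \ref{s.up} and the lower bounds in Section \ref{s.low}. The lattice points are counted in
Section \ref{s.ap}.

\section{Function spaces and preliminaries}\label{s.p}
Let $H=L^2(\T^3)$ and $\E^\alpha=H^{1+\alpha}\times H^\alpha$. The norm of $L^p_b(Y)$ is the
supremum of the $L^p(t,t+1;Y)$-norms over $t\in\R$. Similarly, the norm of $M_b(Y)$ is the
supremum of the total variations over unit intervals. Solutions of \eqref{eq} are energy solutions
in the sense of \cite[Section 4]{SZ}. They are called Shatah--Struwe solutions if they belong to
$L^4_{loc}(L^{12})$. The Duhamel formula, and hence the linear energy and Strichartz estimates,
remain valid for measure forces, see \cite[Section 3]{SZ}.

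Put $\Omega=(1-\Delta)^{1/2}$ and $\omega_k=(1+|k|^2)^{1/2}$. The letters $N,K,K'$ denote numbers
in $\{1,2,4,\dots\}$. The orthoprojectors onto the modes with $N\le\omega_k<2N$ and with
$\omega_k<N$ are $P_N$ and $P_{<N}$. A \emph{unit wave of frequency $N$} is a function
$e^{\pm it\Omega}\phi$ with $\phi=P_N\phi$ and $\|\phi\|_H=1$. We fix an even function
$\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. The multiplier
$S_\lambda$ with symbol $\chi(|k|/\lambda)$ is a convolution whose kernel is bounded in $L^1$
uniformly in $\lambda$.

The trace, Hilbert--Schmidt and operator norms are $\|\cdot\|_{\TC}$, $\|\cdot\|_{\HS}$ and
$\|\cdot\|$. For an operator $L$ in a real Hilbert space, $\vol_n(L)=\|\wedge^nL\|$ is the largest
factor by which $L$ expands $n$-dimensional volumes. We use the following form of the volume
contraction theorem, compare \cite{CV,Te}.

\begin{lemma}\label{Lem.cover}
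Let $\K$ be a set of trajectories $\xi(t)$, $t\le0$, in a Hilbert space, and let every section
$\K(t)$ lie in a translate of one compact set. Suppose that for $\xi\in\K$, $T\ge1$ and $s\le-T$
there is a bounded linear operator $L=L(\xi,s,T)$ such that, for each fixed $T$,
\begin{equation}\label{qdiff}
\|\xi'(s+T)-\xi(s+T)-L(\xi'(s)-\xi(s))\|=o(\|\xi'(s)-\xi(s)\|)
\end{equation}
uniformly in $s$ and $\xi,\xi'\in\K$. Suppose also that, with fixed constants $C,Q>0$,
\begin{equation}\label{volcond}
\vol_n(L)\le C^ne^{T(Q-\gamma n/4)},\qquad n\ge1.
\end{equation}
Then the fractal dimension of $\K(0)$ does not exceed $8Q/\gamma$.
\end{lemma}

\begin{proof}
Put $r=e^{-\gamma T/8}$, with $T$ so large that $3Cr<1$ and $5r<1$. By \eqref{volcond}, the
spectral subspace of $(L^*L)^{1/2}$ for $(r,\infty)$ has a finite dimension $j$. The image of its
unit ball is an ellipsoid with semi-axes larger than $r$. Comparing volumes, we see that this
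ellipsoid has an $r$-net with at most $3^jr^{-j}\vol_j(L)\le e^{TQ}$ points. These points form a
$2r$-net for the image of the whole unit ball.

By \eqref{qdiff}, for $\eb\le\eb_0(T)$, a family of trajectories of diameter at most $\eb$ at time
$s$ therefore splits into at most $e^{TQ}$ families of diameter at most $5r\eb$ at time $s+T$.
Each section $\K(-mT)$ is covered by a fixed number of sets of diameter $\eb_0$. Iterating $m$
times, we bound the dimension by $TQ/(\gamma T/8-\ln5)$. It remains to let $T\to\infty$.
\end{proof}

From now until the end of Section \ref{s.vol}, we assume that $f'''$ is bounded, that
\eqref{force} holds and that $u\in\K_\mu^R$. The constants $C$ depend only on $f$ and $R$. We
continue $u$ to $t>0$ as a solution of $\Dt^2u+\Omega^2u=0$, so that on the whole line
$$\Dt^2u+\Omega^2u=F:=1_{t<0}\,(\mu-\gamma\Dt u-f(u)).$$

\begin{lemma}\label{Lem.apr}
The following estimates hold:
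\begin{gather}
\|F\|_{M_b(H)}+\|u\|_{L^4_b(L^{12})}\le C,\qquad
\|P_{<K}u\|_{L^2_b(L^\infty)}\le C\ln^{3/2}(2K),\label{apr1}\\
\|P_Kf(u)\|_{L^1_b(H)}\le CK^{-1}\ln^3(2K).\label{apr2}
\end{gather}
On any time interval of length $T\ge1$, each of the functions $NP_Nu$, $\Dt P_Nu$,
$\partial_{x_j}P_Nu$ is an integral of functions $1_{t>s}v$, where $v$ is a unit wave of frequency
$N$, with respect to a measure of total mass at most
\begin{equation}\label{mass}
C\big(1+T\gamma+TN^{-1}\ln^3(2N)\big).
\end{equation}
\end{lemma}

\begin{proof}
The bound for $F$ follows from $H^1\subset L^6$. The Strichartz estimate then bounds $u$, and all
$P_{<K}u$, in $L^4_b(L^{12})$. For $|t|\le1$, the kernel of $S_{2N}e^{it\sqrt{-\Delta}}$ is
bounded by $CN^3(1+N|t|)^{-1}$. The $TT^*$ argument and Young's inequality give
$$\|e^{\pm it\sqrt{-\Delta}}P_N\phi\|_{L^2(0,1;L^\infty)}\le CN\ln^{1/2}(2N)\|\phi\|_H.$$
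By the Duhamel formula with the source $F-u$, we get
$\|P_Nu\|_{L^2_b(L^\infty)}\le C\ln^{1/2}(2N)$. Summation proves \eqref{apr1}.

Let $u'=P_{<K^2}u$. Since $|f'(u)|\le C(1+u^2)$, estimate \eqref{apr1} gives
$\|f(u')\|_{L^1_b(H^1)}\le C\ln^3(2K)$. Moreover,
$$\|f(u)-f(u')\|_{L^1_b(H)}\le C\|u-u'\|_{L^\infty(L^3)}
\big(1+\|u\|^2_{L^2_b(L^{12})}+\|u'\|^2_{L^2_b(L^{12})}\big)\le CK^{-1}.$$
This proves \eqref{apr2}. Together with \eqref{force}, it yields
$\|P_NF\|_{M_b(H)}\le C(\gamma+N^{-1}\ln^3(2N))$. The last assertion is now the Duhamel formula
for $\Dt^2+\Omega^2$.
\end{proof}

\section{Linear wave equation: estimates on long time intervals}\label{s.long}
For $\nu\in\R$ and $p\in\Z^3$, let $\sigma(\nu,p)=1+\big||\nu|-|p|\big|$. We measure the distance
of a function from the light cone by the norm
$$\|g\|_X^2=\sum_{p\in\Z^3}\int_\R\sigma(\nu,p)^{1/2}|\tilde g(\nu,p)|^2\,d\nu,\qquad
\tilde g(\nu,p)=\iint e^{i\nu t-ip\cdot x}g(t,x)\,dx\,dt.$$
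The arithmetic input is the next lemma, which is proved in Section \ref{s.ap}.

\begin{lemma}\label{Lem.lat}
Let $0<\delta\le1$. Consider the points $k\in\Z^3$ such that
$$N\le\omega_k<2N,\qquad|\omega_{p-k}\pm\omega_k-\nu|\le\delta,$$
and such that $\omega_{p-k}\ge N$ for the upper sign and $\omega_{p-k}\ge8N$ for the lower sign.
Their number is at most $C(N^2\delta+N\sqrt\sigma)$, where $\sigma=\min\{N,\sigma(\nu,p)\}$ and
$C$ is an absolute constant.
\end{lemma}

We convert it into two estimates for waves by the counting method of Bourgain \cite{Bou}.

\begin{lemma}\label{Lem.bil}
{\rm(a)} Let $v_1$ and $v_2$ be unit waves of frequencies $N$ and $K\ge8N$, and let $I$ be an
interval of length $\sqrt N$. Then $\|v_1v_2\|_{L^2(I;H)}\le CN$.

{\rm(b)} Let $N\le K$, and let $g$ vanish outside a time interval of length $N$. Regarding $g(t)$
as a multiplication operator, we have
$$\Big\|\int_\R e^{it\Omega}P_K\,g(t)\,P_Ne^{it\Omega}\,dt\Big\|_{\HS}\le CN\|g\|_X.$$
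The same holds with $P_K$ and $P_N$ interchanged.
\end{lemma}

\begin{proof}
(a) For any real numbers $\nu_k$, a smooth time cut-off and Schur's test give
$$\int_I\Big|\sum_kc_ke^{it\nu_k}\Big|^2dt\le
C|I|\,\sup_\nu\#\{k:|\nu_k-\nu|\le|I|^{-1}\}\sum_k|c_k|^2.$$
We apply this to the $p$th Fourier coefficient of $v_1v_2$. Up to a common sign,
$\nu_k=\omega_{p-k}\pm\omega_k$. By Lemma \ref{Lem.lat}, the factor in front of the last sum is at
most $C\sqrt N\cdot N^{3/2}$. It remains to sum over $p$.

(b) Up to normalization, the matrix entry from the mode $-k$ to the mode $p-k$ is
$\tilde g(\nu_k,p)$, where $\nu_k=\omega_k+\omega_{p-k}$. Since $g=\chi((t-t_0)/N)g$ for some
$t_0$, the Cauchy--Schwarz inequality gives
$$|\tilde g(\nu_k,p)|^2\le C\int_\R N(1+N|\nu-\nu_k|)^{-4}|\tilde g(\nu,p)|^2\,d\nu.$$
We group the points $k$ according to $|\nu_k-\nu-j/N|\le1/N$, $j\in\Z$. By Lemma \ref{Lem.lat},
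the $j$th group has at most $CN(1+|j|)^{1/2}\sigma(\nu,p)^{1/2}$ elements. Hence
$$\sum_kN(1+N|\nu-\nu_k|)^{-4}\le CN^2\sigma(\nu,p)^{1/2},$$
and the estimate follows. Interchanging the projectors gives the same collection of entries.
\end{proof}

The norm of $X$ asks for a quarter of a derivative across the light cone. The next proposition
shows that part (a) supplies exactly this amount.

\begin{prop}\label{Prop.prod}
Let $2^{10}\le K\le\gamma^{-1}$, $K'\ge K/64$ and
\begin{equation}\label{W}
W=S_{K/512}f''(P_{<K/512}u).
\end{equation}
Then $\|1_JW\nabla P_{K'}u\|_X\le C\ell^4K^{1/2}$ for every interval $J$ with $|J|\le K$.
\end{prop}

\begin{proof}
Let $I\supset J$ be an interval of length $K$. For the function $\nabla P_{K'}u$ on $I$, the mass
\eqref{mass} is at most $C\ell^3$. It is therefore enough to prove that
\begin{equation}\label{goal}
\|1_{J'}Wv\|_X\le C\ell K^{1/2}
\end{equation}
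for all intervals $J'\subset I$ and all unit waves $v=e^{\mp it\Omega}\psi$ of frequency $K'$.

We write $W=f''(0)+\sum_{N<K/512}S_{K/512}W_N$, where $W_N=f''(P_{<2N}u)-f''(P_{<N}u)$. Since
$f'''$ is bounded, we have the pointwise estimates
$$|W_N|\le C|P_Nu|,\qquad|\nabla_{t,x}W_N|\le C\sum_{N'\le N}|\nabla_{t,x}P_{N'}u|.$$
Cover $I$ by at most $2K/\sqrt N$ intervals of length $\sqrt N$. On each of them the mass
\eqref{mass} for $P_Nu$ is bounded. Since $K'\ge8N$, Lemma \ref{Lem.bil}(a) gives
$$N\|vP_Nu\|_{L^2(I;H)}+\|v\nabla_{t,x}P_Nu\|_{L^2(I;H)}\le CK^{1/2}N^{3/4}.$$
Spatial translates of $v$ are again unit waves. Hence $w=S_{K/512}W_N$ satisfies
\begin{equation}\label{wv}
N\|wv\|_{L^2(I;H)}+\|v\nabla_{t,x}w\|_{L^2(I;H)}\le CK^{1/2}N^{3/4}
\end{equation}
for every unit wave $v$ of frequency $K'$.

Put $G=e^{\pm it\Omega}(wv)$. Then $\Dt G=e^{\pm it\Omega}(v\Dt w\pm i[\Omega,w]v)$. Both $v$ and
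$wv$ have spatial frequencies in $K'/2\le|k|\le3K'$. On this annulus $\Omega$ agrees with the
convolution by a kernel $\kappa$ such that $\int_{\R^3}|y||\kappa(y)|\,dy\le C$. Thus
$$[\Omega,w]v(x)=-\int_{\R^3}\int_0^1\kappa(y)\,y\cdot\nabla w(x-\theta y)\,v(x-y)\,d\theta\,dy,$$
and \eqref{wv} yields
$$\|G\|_{L^2(I;H)}\le CK^{1/2}N^{-1/4},\qquad\|G\|_{H^1(I;H)}\le CK^{1/2}N^{3/4}.$$
Indicators of intervals are uniformly bounded multipliers in $H^{1/4}(\R;H)$, and
$\sigma(\nu,p)\le2+|\nu\mp\omega_p|$. By interpolation,
$$\|1_{J'}wv\|_X\le C\|1_{J'}G\|_{H^{1/4}(\R;H)}
\le C\|G\|_{L^2(I;H)}^{3/4}\|G\|_{H^1(I;H)}^{1/4}\le CK^{1/2}.$$
The same bound holds for $w=f''(0)$, since $G$ is then constant. There are at most $C\ell$ terms
in $W$, so \eqref{goal} follows.
\end{proof}

\section{The equation of variations: growth of volumes}\label{s.vol}
In this section we study the linear equation
\begin{equation}\label{lin}
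\Dt^2w+\Omega^2w+Vw=0,\qquad V=f'(u)+c_1,
\end{equation}
where $c_1\in[-1,1]$ is a constant. Since $V\in L^\infty(L^3)$ multiplies $H^{1/2}$ into
$H^{-1/2}$, this equation has a propagator $U(t,s)$ in $\E^{-1/2}$. We begin by splitting the
potential into a slow part, a part close to the light cone and a small remainder.

\begin{lemma}\label{Lem.split}
For every $K\ge2^{10}$ there are real functions such that $V=V_K^0+V_K^1+V_K^2$ and

{\rm(a)} $\|V_K^0\|_{L^\infty(H)}\le C$, and the time frequencies of $V^0_K$ lie in $[-K/4,K/4]$;

{\rm(b)} $\|V_K^1\|_{L^2_b(H)}\le CK^{-1}\ln^{3/2}K$, and $\|1_JV_K^1\|_X\le C\ell^4K^{-1/2}$ if
$|J|\le K\le\gamma^{-1}$;

{\rm(c)} $\|V_K^2\|_{L^1_b(L^1)}\le CK^{-2}$.
\end{lemma}

\begin{proof}
Let $V_K^0$ be obtained from $S_{K/32}V$ by the multiplier $\chi(8\nu/K)$ in time. It satisfies
(a). The difference $S_{K/32}V-V_K^0$ is obtained from $(\Dt^2-\Delta)V$ by the multiplier
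$$\frac{(1-\chi(8\nu/K))\,\chi(32|k|/K)}{|k|^2-\nu^2}=K^{-2}m(\nu/K,k/K).$$
On its support $|k|\le|\nu|/2$. So $m$ and all its derivatives are integrable, and the kernel of
this multiplier has $L^1$-norm $CK^{-2}$. Furthermore,
$$(\Dt^2-\Delta)V=f'''(u)(|\Dt u|^2-|\nabla u|^2)+f''(u)(F-u),$$
and the right-hand side has bounded mass on every slab $[t,t+1]\times\T^3$. (To justify this, one
applies the identity to space-time mollifications of $u$ and passes to the limit in the resulting
bound.) Thus $S_{K/32}V-V_K^0$ may be included in $V_K^2$.

Next, $(1-S_{K/32})V=\mathcal M(f''(u)\nabla u)$, where
$\mathcal M=(1-S_{K/32})\Delta^{-1}\operatorname{div}$ has a kernel of $L^1$-norm at most $C/K$.
Let $W$ be defined by \eqref{W}. Since $f''$ is Lipschitz, $\|f''(u)-W\|_{L^\infty(H)}\le C/K$.
Hence $\mathcal M((f''(u)-W)\nabla u)$ may also be included in $V_K^2$. What remains is
$$V_K^1=\mathcal M(W\nabla u)=\sum_{K'\ge K/64}\mathcal M(W\nabla P_{K'}u),$$
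because $\mathcal M$ annihilates the other terms. The first estimate in (b) follows from
\eqref{apr1}. For the second, note that $W\nabla P_{K'}u$ has spatial frequencies $|k|\ge K'/2$,
where the symbol of $\mathcal M$ is at most $2/K'$. We apply Proposition \ref{Prop.prod} and sum
over $K'$.
\end{proof}

The next statement is the central step of the paper. Its proof is a normal form argument in the
spirit of Shatah \cite{Sh}, with the errors measured in the trace norm.

\begin{theorem}\label{Th.vol}
For all $s\in\R$, $T\ge1$ and $n\ge1$, we have, in $\E^{-1/2}$,
$$\ln\vol_n(U(s+T,s))\le T\big(C\ell^{16}+\gamma n/4\big)+Cn.$$
\end{theorem}

\begin{proof}
\emph{Step 1: complex form.} The variable $a=\Omega^{1/2}w+i\Omega^{-1/2}\Dt w$ identifies
$\E^{-1/2}$ with $L^2(\T^3;\CC)$, regarded as a real Hilbert space. Equation \eqref{lin} becomes
$$\Dt a=Aa+B\bar a,\qquad A=-i\Omega+B,\qquad B=B[V],\qquad
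B[g]:=-\tfrac i2\Omega^{-1/2}g\,\Omega^{-1/2}.$$
Since $V$ is real, $A$ is skew-adjoint and $\overline{Aa}=-A\bar a$. For real $g$ we have
\begin{equation}\label{schatten}
\|P_{<2K}B[g]P_{<2K}\|_{\TC}\le CK^2\|g\|_{L^1},\qquad
\|B[g]P_{<2K}\|_{\HS}\le CK^{1/2}\|g\|_H.
\end{equation}
For the first estimate, write the multiplication by $g$ as
$\int g(x)\,\delta_x\otimes\delta_x\,dx$ and use $\|P_{<2K}\Omega^{-1/2}\delta_x\|_H^2\le CK^2$.
The second follows from $\sum_{\omega_k<2K}(\omega_k\omega_{k+p})^{-1}\le CK$, which holds
uniformly in $p$ by the Cauchy--Schwarz inequality.

Let $2^{10}\le K_0\le K_1$ be dyadic numbers to be chosen later. We split
$$B=P_{<K_0}BP_{<K_0}+\sum_{K_0\le K<K_1}B_K[V]+B_\infty,\qquad
B_K[g]:=P_{<2K}B[g]P_{<2K}-P_{<K}B[g]P_{<K}.$$
H\"older's inequality and the embedding $H^{1/2}\subset L^3$ give
$\|B_\infty\|\le CK_1^{-1/2}\|V\|_{L^6}$. By \eqref{apr1}, $\|V\|_{L^1_b(L^6)}\le C$.

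\emph{Step 2: the homological equation.} Put $\mathcal DY=\Dt Y+i(\Omega Y+Y\Omega)$. For each
$K$ we construct operators $Y_K^0(t)$ and $Y_K^1(t)$ which act in the range of $P_{<2K}$.

The equation $\mathcal DY_K^0=B_K[V_K^0]$ can be solved exactly. Indeed, the non-zero entries
$(k,l)$ of its right-hand side satisfy $K\le\omega_k+\omega_l\le4K$, and their time frequencies
are at most $K/4$. We convolve such an entry with the function
$$\frac1{2\pi}\int_\R e^{i\nu t}\frac{\chi(4\nu/K)}{i(\nu+\omega_k+\omega_l)}\,d\nu,$$
which is bounded by $C(1+K|t|)^{-2}$ uniformly in $k$ and $l$. Minkowski's inequality and
\eqref{schatten} give $\|Y_K^0(t)\|_{\HS}\le CK^{-1/2}$.

Now let $K\le\gamma^{-1}$. The operator $B_K[V_K^1]$ is the sum of the blocks
$P_KB[V_K^1]P_N$ with $N\le K$ and $P_NB[V_K^1]P_K$ with $N<K$. Let $\beta(t)$ be one of these
blocks, and put $Z(t)=e^{it\Omega}\beta(t)e^{it\Omega}$. By Lemmas \ref{Lem.bil}(b) and
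\ref{Lem.split}(b),
\begin{equation}\label{Z}
\Big\|\int_JZ\,dt\Big\|_{\HS}\le C(NK)^{-1/2}N\ell^4K^{-1/2}=C\ell^4N^{1/2}K^{-1}
\qquad\text{if }|J|\le N.
\end{equation}
We partition $\R$ into intervals of length $N$. Let $\langle Z\rangle$ be the step function which
equals the mean value of $Z$ on each of them. Its rank is at most $CN^3$, so
$$\|\langle Z\rangle\|_{\TC}\le CN^{3/2}\|\langle Z\rangle\|_{\HS}\le C\ell^4N/K.$$
Let $\widetilde Y$ be the primitive of $Z-\langle Z\rangle$ which vanishes at the points of the
partition. Its Hilbert--Schmidt norm is bounded by a multiple of the right-hand side of
\eqref{Z}, and
$$\mathcal D\big(e^{-it\Omega}\widetilde Ye^{-it\Omega}\big)
=\beta-e^{-it\Omega}\langle Z\rangle e^{-it\Omega}.$$
Summing over the blocks, we obtain an operator $Y_K^1$ such that
$$\|Y_K^1(t)\|_{\HS}\le C\ell^4K^{-1/2},\qquad\|B_K[V_K^1]-\mathcal DY_K^1\|_{\TC}\le C\ell^4.$$
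For $K>\gamma^{-1}$ we put $Y_K^1=0$. In this case \eqref{schatten} and Lemma \ref{Lem.split}(b)
give
\begin{equation}\label{high}
\sum_{K>1/\gamma}\|B_K[V_K^1]\|_{L^1_b(\HS)}\le C\gamma^{1/2}\ell^{3/2}.
\end{equation}

\emph{Step 3: change of variables.} Let $Y_K=Y_K^0+Y_K^1$ and $Y=\sum_{K_0\le K<K_1}Y_K$. We
choose $K_0$ of order $\ell^8$, so large that $\|Y\|\le1/2$. Then the map $b\mapsto a=b+Y\bar b$
and its inverse have norms at most $2$. A direct substitution shows that $h=\Dt b-Ab$ satisfies
\begin{equation}\label{nf}
h+Y\bar h=(B-\mathcal DY)\bar b+(BY+YB)\bar b+B\,\overline{Y\bar b}.
\end{equation}
Each product of $B$ and $Y_K$ in \eqref{nf} has trace norm at most
$$C\|BP_{<2K}\|_{\HS}\|Y_K\|_{\HS}\le CK^{1/2}\ell^4K^{-1/2}=C\ell^4.$$
By \eqref{schatten} and Lemma \ref{Lem.split}(c), we also have
$\|B_K[V_K^2]\|_{L^1_b(\TC)}\le C$ and $\|P_{<K_0}BP_{<K_0}\|_{\TC}\le CK_0^2$. The remaining
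terms of $B-\mathcal DY$ were estimated in Steps 1 and 2. Consequently,
$\Dt b=(A+\mathcal R_1+\mathcal R_2+\mathcal R_3)b$ with real-linear operators satisfying
$$\|\mathcal R_1\|_{L^1_b(\TC)}\le C(\ell^{16}+\ell^4\ln K_1),\qquad
\|\mathcal R_2\|_{L^1_b(\HS)}\le C\gamma^{1/2}\ell^{3/2},\qquad
\sup_t\int_t^{t+1}\|\mathcal R_3\|\le CK_1^{-1/2}.$$
Here $\mathcal R_2$ comes from \eqref{high} and $\mathcal R_3$ from $B_\infty$. The constants do
not depend on $K_1$.

\emph{Step 4: volumes.} After conjugation by the unitary group $e^{it\Omega}$, all the operators
in this equation are bounded, and the Liouville formula applies. The logarithmic derivative of an
$n$-dimensional volume is the trace of the generator compressed to the corresponding subspace.
The skew-adjoint part has zero trace, so this derivative is at most
$\|\mathcal R_1\|_{\TC}+\sqrt n\|\mathcal R_2\|_{\HS}+n\|\mathcal R_3\|$. We take $K_1$ to be a
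sufficiently large multiple of $\gamma^{-2}$, rounded to a dyadic number. The integral over
$[s,s+T]$ is then at most
$$CT\big(\ell^{16}+\sqrt{\gamma n}\,\ell^{3/2}\big)+T\gamma n/8\le T(C\ell^{16}+\gamma n/4).$$
Passing between $a$ and $b$ at the two endpoints costs a factor of at most $4^n$.
\end{proof}

We note a consequence for the conservative equation.

\begin{cor}
Let $f'''$ be bounded, and let $u$ be a solution of \eqref{eq} with $\gamma=0$ and $\mu=0$ such
that $\|\xi_u(t)\|_\E\le R$ for all $t\in\R$. Then the sum of its first $n$ Lyapunov exponents in
$\E^{-1/2}$ satisfies
$$\limsup_{T\to\infty}T^{-1}\ln\vol_n(U(T,0))\le C(1+\ln n)^{16}.$$
\end{cor}

Indeed, every time shift of $u$ solves \eqref{eq} with $\gamma=1/n$ and $\mu=\gamma\Dt u$, and we
may apply Theorem \ref{Th.vol} with $c_1=0$.

\section{Damped wave equation: upper bounds for the dimension}\label{s.up}
The equation of variations for \eqref{eq} is
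\begin{equation}\label{var}
\Dt^2v+\gamma\Dt v+\Omega^2v+f'(u)v=0.
\end{equation}
The substitution $v=e^{-\gamma t/2}w$ turns it into \eqref{lin} with $c_1=-\gamma^2/4$. Over a
time $T$, this substitution multiplies $n$-dimensional volumes by at most $C^ne^{-\gamma nT/2}$.

\begin{proof}[Proof of Theorem \ref{Th.up}]
Let $f'''$ be bounded. We apply Lemma \ref{Lem.cover} in $\E^{-1/2}$, with $L$ the propagator of
\eqref{var}. By Theorem \ref{Th.vol}, condition \eqref{volcond} holds with $Q=C\ell^{16}$. In the
other two conditions the constants are allowed to depend on $\gamma$.

Let $u,u'\in\K_\mu^R$ and $d=u'-u$. Then $\Dt^2d+\gamma\Dt d+\Omega^2d=f(u)-f(u')$. By
\eqref{apr2}, the right-hand side is bounded in $L^1_b(H^{1/2})$. The damped linear group decays
exponentially and $\xi_d$ is bounded as $t\to-\infty$. The Duhamel formula therefore gives
\begin{equation}\label{diff}
\|\xi_d(t)\|_{\E^{1/2}}\le C_\gamma,\qquad t\le0.
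\end{equation}
This proves the compactness condition.

Put $\eb=\|\xi_d(s)\|_{\E^{-1/2}}$. Since $d$ solves a linear equation with a potential bounded in
$L^3$, we have $\|d(t)\|_{H^{1/2}}\le C_T\eb$ on $[s,s+T]$. By \eqref{diff} and interpolation,
$$\|f(u')-f(u)-f'(u)d\|_{H^{-1/2}}\le C\big\|(1+|u|+|u'|)d^2\big\|_{L^{3/2}}
\le C\|d\|_{L^4}^2\le C\|d\|_{H^{3/4}}^2\le C_{\gamma,T}\,\eb^{3/2}.$$
This implies \eqref{qdiff}. Hence the fractal dimension of $\K_\mu^R(0)$ in $\E^{-1/2}$ is at most
$8Q/\gamma$. By \eqref{diff}, $\|\xi_d\|_\E\le C_\gamma\|\xi_d\|_{\E^{-1/2}}^{1/2}$, so the
dimension in $\E$ is at most twice as large. This proves \eqref{main}.

For general $f\in C^3$, we modify $f$ outside $[-R,R]$ so that $f'''$ becomes bounded. This does
not change $\K_\mu^{R,\infty}$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.quintic}]
We apply the energy-to-Strichartz estimate \cite[Theorem 5.3]{SZ}. It states that, under
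\eqref{quintic}, the $L^4(0,1;L^{12})$-norm of a Shatah--Struwe solution of
$\Dt^2u-\Delta u+f(u)=\mu'$ is bounded by a function of $\|\xi_u(0)\|_\E$ and of the total
variation of $\mu'$ on $[0,1]$. We take $\mu'=\mu-\gamma\Dt u-u$. Then $f(u)$ is bounded in
$L^1_b(H)$, and the linear Strichartz estimates bound $u$ in $L^4_b(L^{12})$, $L^5_b(L^{10})$ and
$L^3_b(L^{18})$ for $t\le0$, uniformly in $\gamma$.

We now use Lemma \ref{Lem.cover} in $\E$. By \cite[Theorem 8.1]{SZ}, the equation has a compact
uniform attractor in $\E$ when $\mu\in M_b(H^1)$. It contains all sections $\K_\mu^R(t)$. The
difference $d=u'-u$ of two solutions solves a linear equation with a potential in $L^1_b(L^3)$.
Hence $\|d\|_{L^5(s,s+T;L^{10})}\le C_T\|\xi_d(s)\|_\E$, and
$$\|f(u')-f(u)-f'(u)d\|_{L^1(s,s+T;H)}\le C_T\|d\|^2_{L^5(s,s+T;L^{10})}.$$
This gives \eqref{qdiff}.

To estimate volumes we use a time-dependent metric, as Ghidaglia \cite{Gh} did for the
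Schr\"odinger equation. Let $V=f'(u)-\gamma^2/4$ and
$$q_t(\xi_w)=\|\xi_w\|_\E^2+(V(t)w,w)+N\|P_{<N}w\|_H^2.$$
The potential $V$ is bounded from below and bounded in $L^{3/2}$. So
$\frac12\|\xi\|_\E^2\le q_t(\xi)\le C\|\xi\|_\E^2$ for a suitable $N=N(f)$. Along solutions of
$\Dt^2w+\Omega^2w+Vw=0$,
$$\frac d{dt}q_t(\xi_w)=(w\Dt V,w)+2N(P_{<N}w,\Dt w).$$
The logarithmic derivative of the $q_t$-volume of an $n$-dimensional parallelepiped is half the
sum of these expressions over a $q_t$-orthonormal basis $\xi_{w_1},\dots,\xi_{w_n}$ of its span.
The second term has fixed finite rank and contributes at most $C$.

For the first term, note that $\|\sum c_jw_j\|_{H^1}^2\le2\sum c_j^2$. For such families Lieb's
inequality gives $\|\sum_jw_j^2\|_{L^3}\le Cn^{1/3}$, see \cite{Lieb,IKZ}; the periodic case
follows from the Euclidean one by multiplying by a cut-off function. Moreover,
$\|\Dt V\|_{L^{3/2}}\le C(1+\|u\|^3_{L^{18}})$. The logarithm of the volume therefore grows over
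a time $T\ge1$ by at most
$$CTn^{1/3}\le T\big(C\gamma^{-1/2}+\gamma n/4\big).$$
Thus \eqref{volcond} holds with $Q=C\gamma^{-1/2}$, and the theorem follows.
\end{proof}

\section{Time-periodic forces: lower bounds for the dimension}\label{s.low}
We construct a smooth periodic function $u(t,x_1)$ and define $\mu$ by \eqref{eq}. Each period
consists of two stages, and $u$ equals a constant $c$ at the ends of both. The first stage
strongly amplifies one mode of \eqref{var}. The second one permutes $n$ modes.

The function $u$ will be even and $2\pi/k_0$-periodic in $x_1$, where $k_0\in\{1,2\}$. Then
equation \eqref{lin}, with $c_1=-\gamma^2/4$, preserves the class of functions
$w=\sum_{j\ge1}w_j(t)\sin(jk_0x_1)$. On this class we use the coordinates
$$a_j=\nu_j^{1/2}w_j+i\nu_j^{-1/2}w_j',\qquad\nu_j^2=j^2k_0^2+m^2,\qquad
m^2=1+f'(c)-\gamma^2/4.$$
We regard $\mathcal H=l^2(\mathbb N;\CC)$ as a real Hilbert space with the inner product
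$\langle\cdot,\cdot\rangle$, and identify $\CC^n$ with its first $n$ coordinates.

\begin{lemma}\label{Lem.amp}
Under the assumptions of Theorem \ref{Th.low}, there are $k_0$, $C$ and $\lambda_0>0$ such that
the following holds for all small $\gamma$. There exist $c$, with $f''(c)\ne0$ and $m^2>0$, and a
sequence of smooth functions $u_L(t)$ on intervals $[0,T_L]$, where $T_L\to\infty$. These
functions equal $c$ near the endpoints and satisfy $\|u_L\|_{C^2}\le C$. The corresponding
propagators $A=\bigoplus_jA_j$, where $A_j\in SL_2(\R)$, satisfy
$$\inf_Le^{-\lambda_0T_L}\|A_1\|>0,\qquad\sup_L\sup_{j\ge2}\|A_j\|<\infty.$$
If $f(u)=u^3$, we can also arrange that $|u_L''+u_L+u_L^3|\le C\gamma$.
\end{lemma}

\begin{proof}
We use the classical finite-gap potentials of Lam\'e, see \cite{MW}, and verify what we need
directly. Let $Q$ and $\rho$ be functions with a common period such that
$\rho'''+4Q\rho'+2Q'\rho=0$. Then Hill's equation $w''+Qw=0$ conserves the form
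$$I=\rho w'^2-\rho'ww'+(\tfrac12\rho''+Q\rho)w^2.$$
If $I$ is definite, all solutions are bounded. If it is indefinite, the trace of the monodromy
matrix has modulus at least $2$. Suppose that the latter is true for $Q+\lambda$ for all small
$|\lambda|$. Then the monodromy matrix for $Q$ is hyperbolic, because the spectrum of Hill's
operator is the closure of the set where this modulus is less than $2$.

For general $f$, take $c$ from Theorem \ref{Th.low} and $k_0=1$. Let $q$ be a small non-zero
periodic solution of $q''=-4(2+f'(c))q-3q^2$. Define $\Phi(t)$, close to $c$, by
$f'(\Phi)=f'(c)+q$. With $u=\Phi$, the $j$th mode has $Q=\nu_j^2+q$, and we may take
$$\rho=q+2(2+f'(c))-2\nu_j^2=q+2(1-j^2)+\gamma^2/2.$$
For $j\ge2$, a multiple of $I$ is uniformly equivalent to $w'^2+\nu_j^2w^2$. For $j=1$ and
$\gamma=0$, the function $\rho=q$ has a simple zero, so $I$ is indefinite. This persists when a
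small constant is added to $Q$.

For $f(u)=u^3$, take $c=\gamma$ and $k_0=2$. Let $\Phi$ solve $\Phi''+\Phi+\Phi^3=0$ with the
energy $E=\frac12\Phi'^2+\frac12\Phi^2+\frac14\Phi^4=\frac37$. Now $Q=1+s+3\Phi^2$, where
$s=4j^2-\gamma^2/4$. Using the equation $y''=4E-4y-3y^2$ for $y=\Phi^2$, one checks that we may
take
$$\rho=y^2+(2-\tfrac23s)y+\tfrac49(s^2-3s-9E).$$
At the zeros of $\Phi$,
$$\tfrac94I=(s^2-3s-9E)\,w'^2+s(s^2-2s-3-12E)\,w^2.$$
This form is indefinite for $s$ near $4$. For $s\ge15$, it is uniformly equivalent to
$s^2(w'^2+sw^2)$.

In both cases, the first mode has a Floquet exponent at least $\lambda_0>0$ for all small
$\gamma$, and the other modes are uniformly bounded. Let $u_L$ pass from $c$ to $\Phi$, follow
$\Phi$ for $L$ periods, and return to $c$. The two transitions do not depend on $L$, so they do
not affect the asserted bounds for $A_j$.

For general $f$, the transitions are made with a fixed cut-off function. In the cubic case, let
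$\Psi(r,\vartheta(r)t)$ be the solution of $\Phi''+\Phi+\Phi^3=0$ with initial data $\{r,0\}$. Here
$\vartheta(r)$ is its frequency, and $\Psi$ is smooth and $2\pi$-periodic in the second variable.
Let $r(\cdot)$ increase smoothly, on $[0,1]$, from $0$ to the amplitude of $\Phi$. We pass from
$\gamma$ to $0$ with a fixed cut-off function, and then use
$\Psi\big(r(\gamma t),\int_0^t\vartheta(r(\gamma t'))\,dt'\big)$. The residual is $O(\gamma)$. The
return is obtained by reversing time.
\end{proof}

The second stage relies on the resonant averaging familiar from the control of quantum systems,
see, e.g., \cite{Cha}. From now on, $\gamma$ and $n\ge2$ are fixed.

\begin{lemma}\label{Lem.control}
Every unitary matrix $U_0\in\mathrm U(n)$ has a compact neighbourhood $\mathcal U$ with the
following property. For $U\in\mathcal U$ and $\eb$ in a sequence tending to zero, there are smooth
functions $Z_{U,\eb}(t,x_1)$ which are supported in $0<t<1/\eb$, even and $2\pi/k_0$-periodic in
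$x_1$, and uniformly bounded in $C^3$. The propagators $\Gamma_{U,\eb}$ in $\mathcal H$ over
$[0,1/\eb]$, which correspond to $f'(u)=f'(c)+\eb Z_{U,\eb}$, are uniformly bounded and continuous
in $U$. Moreover, $\Gamma_{U,\eb}|_{\CC^n}\to U$ as $\eb\to0$, uniformly in $U\in\mathcal U$.
\end{lemma}

\begin{proof}
Let $b_0,\dots,b_{n-1}\in C_0^\infty(0,1)$, with $b_0$ real, and put
$$Z=b_0(\eb t)+\cos(k_0x_1)\sum_{j=1}^{n-1}
\operatorname{Re}\big(b_j(\eb t)e^{-i(\nu_{j+1}-\nu_j)t}\big).$$
In the variables $e^{i\nu_jt}a_j$ and the time $\eb t\in[0,1]$, the equation has a uniformly
bounded generator, which couples each mode only to itself and to its neighbours. Since $m^2>0$,
the differences $\nu_{j+1}-\nu_j$ are strictly increasing and smaller than $k_0$, while
$\nu_j+\nu_l>2k_0$. So all terms containing $\bar a_l$ oscillate, and so does the coupling of the
modes $n$ and $n+1$. The non-oscillating terms preserve $\CC^n$ and act there as $-ih$, where $h$
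is the tridiagonal Hermitian matrix with
$$h_{jj}=\frac{b_0}{2\nu_j},\qquad h_{j+1,j}=\frac{b_j}{8\sqrt{\nu_j\nu_{j+1}}}.$$
Only finitely many oscillating terms act on $\CC^n$. One integration by parts in the Duhamel
formula shows that, on $\CC^n$, the exact and the averaged propagators differ by $O(\eb)$.

The off-diagonal matrices $-ih$ generate the Lie algebra $\mathfrak{su}(n)$, and the diagonal one
has non-zero trace. Together they generate $\mathfrak u(n)$. By the Chow--Rashevskii theorem
(see \cite{Jur}), every unitary matrix is a product of their exponentials, and some map
$(t_1,\dots,t_M)\mapsto e^{-it_Mh_M}\cdots e^{-it_1h_1}$ is a submersion at some point. Adding
further factors, we may assume that its value at that point is $U_0$. Thus all $U$ near $U_0$ are
such products, with $t_1,\dots,t_M$ depending smoothly on $U$. We realize the factors by bump
functions $b_j$ on consecutive subintervals of $(0,1)$. Finally, by Dirichlet's approximation
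theorem, we may let $\eb\to0$ in such a way that $e^{-i\nu_j/\eb}\to1$ for all $j\le n$.
\end{proof}

An approximate permutation is not enough, since any error would be magnified by $\|A_1\|$. We
cancel the harmful errors exactly.

\begin{lemma}\label{Lem.eig}
There is an arbitrarily small $\eb$ such that, for a subsequence of $L$ and suitable matrices
$U=U_L$, the operator $A\Gamma_{U,\eb}$ has $n$ distinct complex eigenvalues of modulus at least
$c'\|A_1\|^{1/n}$. The constant $c'>0$ does not depend on $L$.
\end{lemma}

\begin{proof}
Let $\Lambda=\|A_1\|$. The singular value decomposition of $A_1$ gives
$A=\Lambda\langle e^*_L,\cdot\rangle e_L+A'$. Here $e_L$ and $e_L^*$ are unit vectors in the first
coordinate line. The operator $A'$ is block diagonal and uniformly bounded, and its first block
has norm $1/\Lambda$. Along a subsequence, $e_L\to e$, $e_L^*\to e^*$ and
$A'|_{\CC^n}\to A_\infty$. The first block of $A_\infty$ is zero and the others are invertible.

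Let $U_0$ shift the $j$th coordinate to the $(j+1)$st for $j<n$, and the $n$th coordinate to the
first one with a phase factor. For $0\le j\le n-1$, the vector $x_j=(A_\infty U_0)^je$ is non-zero
and lies in the $(j+1)$st coordinate line. Put $y=x_{n-1}/|x_{n-1}|$, and choose the phase factor
so that $U_0y=e^*$. For $\theta=(\theta_0,\dots,\theta_{n-2})\in\R^{n-1}$, define a skew-Hermitian
matrix $\Theta$ by
$$\Theta x_j=\theta_jy\quad(j\le n-2),\qquad\Theta y=-\sum_{j\le n-2}\theta_j|x_j|^{-2}x_j.$$
Let $U_\theta=U_0e^\Theta$ and $\Gamma=\Gamma_{U_\theta,\eb}$, and put
$$g_j^\infty(\theta)=\langle e^*,U_\theta(A_\infty U_\theta)^je\rangle,\qquad
g_j(\theta)=\langle e_L^*,\Gamma(A'\Gamma)^je_L\rangle.$$
Since $A_\infty U_0y=0$, expansion in $\theta$ gives
$$g_j^\infty(\theta)=\theta_j+O(|\theta|^2)\quad(j\le n-2),\qquad g_{n-1}^\infty(0)=|x_{n-1}|>0.$$
Fix a small ball $|\theta|\le\delta$. Then fix $\eb$ small, and take $L$ large. By Lemma
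\ref{Lem.control}, the functions $g_0,\dots,g_{n-1}$ are as close as we wish to
$g_0^\infty,\dots,g^\infty_{n-1}$ on this ball. So the continuous map
$\theta\mapsto\theta-(g_0,\dots,g_{n-2})(\theta)$ sends the ball into itself. Brouwer's theorem
provides a point where
$$g_0=\dots=g_{n-2}=0,\qquad\tfrac12|x_{n-1}|\le g_{n-1}\le2|x_{n-1}|.$$

If $|z|>\|A'\Gamma\|$, then $(z-A'\Gamma)^{-1}e_L$ is an eigenvector of the complexification of
$A\Gamma$, with eigenvalue $z$, whenever
$$1=\Lambda\sum_{j\ge0}g_jz^{-j-1}.$$
We have $|g_j|\le C^{j+1}$ uniformly in $L$. For $z=\Lambda^{1/n}\zeta$, this equation therefore
becomes $\zeta^n=g_{n-1}+O(\Lambda^{-1/n})$, locally uniformly in $\zeta\ne0$. Since
$\Lambda\to\infty$, Rouch\'e's theorem gives a solution near each $n$th root of $g_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.low}]
Let $n$ be the largest integer smaller than $2\lambda_0/\gamma$. On $[0,1/\eb]$, define $u$, close
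to $c$, by $f'(u)=f'(c)+\eb Z_{U_L,\eb}$. Continue it by $u_L$, and extend it with the period
$T=1/\eb+T_L$. This is a smooth solution of \eqref{eq} for a smooth periodic force $\mu$.

On the first interval, $\mu=c+f(c)+O(\eb)$ in $C^1$, uniformly in $L$. We take $\eb$ so small that
this error, and $\|u-c\|_{C^1}$, are at most $\gamma$. Together with Lemma \ref{Lem.amp}, this
bounds $\|u\|_{C^1}$ and $\|\mu\|_{M_b(H^1)}$ independently of $\gamma$. In the cubic case it gives
$\|\mu\|_{M_b(H^1)}\le C\gamma$.

The operator $A\Gamma$ differs from the unitary operator $a_j\mapsto e^{-i\nu_jT}a_j$ by an
operator which gains one derivative. Hence its eigenvectors with $|z|>1$ are smooth. By Lemma
\ref{Lem.eig}, equation \eqref{var} has $n$ distinct Floquet multipliers $e^{-\gamma T/2}z$, and
$$|e^{-\gamma T/2}z|\ge c''e^{(\lambda_0/n-\gamma/2)T_L},$$
where $c''>0$ does not depend on $L$. We fix $L$ so large that the right-hand side exceeds $1$.

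The period map of \eqref{eq} is smooth in $\E^1$ near $\xi_u(0)$, because $H^2$ is an algebra. Its
derivative is a compact perturbation of the damped free propagator, whose spectral radius is less
than $1$. So the fixed point has a local unstable manifold of finite dimension at least $n$, see
\cite{BV}. The solutions which start from a small piece of this manifold are defined for $t\le0$
and stay close to $u$ in $\E^1$. Thus, for some $R$ independent of $\gamma$, the set
$\K_\mu^{R,\infty}(0)$ contains a homeomorphic image of a closed $n$-dimensional ball. Its
Hausdorff dimension is at least $n\ge\lambda_0/\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor.cubic}]
Put
$$\mathcal L=\tfrac12\|\xi_u\|_\E^2+\tfrac14\|u\|_{L^4}^4+\tfrac\gamma2(u,\Dt u)
+\tfrac{\gamma^2}4\|u\|_H^2.$$
Multiplying the equation by $\Dt u+\frac\gamma2u$, we obtain
$\frac d{dt}\sqrt{\mathcal L}+\frac\gamma4\sqrt{\mathcal L}\le C\|\mu\|_H$. The integrated form of
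this inequality extends to measures by approximation, as in \cite[Section 4]{SZ}. Thus every
solution is bounded forward in time, and every trajectory of the kernel satisfies
$\|\xi_u\|_\E\le CG$. Consequently, $\K_\mu(0)=\K_\mu^R(0)$ for all $R\ge CG$, and it remains to
apply Theorems \ref{Th.up} and \ref{Th.low}.
\end{proof}

\section{Appendix: Lattice points near the resonance surfaces}\label{s.ap}
We prove Lemma \ref{Lem.lat} by the Poisson summation argument of Landau and Hlawka \cite{Hl}.
The surfaces may be very elongated, and the point is to obtain a bound which is uniform in their
shape and orientation.

Enlarging $\delta$, we may assume that
\begin{equation}\label{delta}
\sqrt\sigma/N\le\delta\le1.
\end{equation}
We then have to bound the number of points by $CN^2\delta$. Suppose that there is at least one
point. For either sign, $\nu\ge\omega_{p-k}/2$, and therefore $N\le2\nu$ and $|p|\le6\nu$.

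By \eqref{delta}, replacing $\omega_k$ and $\omega_{p-k}$ by $|k|$ and $|p-k|$ produces an error
$O(\delta)$. Squaring the relation $|p-k|=\nu\mp|k|+O(\delta)$, we find
$$\pm|k|=a+\frac{p\cdot k}\nu+O(\delta),\qquad a=\frac{\nu^2-|p|^2}{2\nu}.$$
The first formula gives $|a|\le CN$, and the second gives $|a|\le C\sigma(\nu,p)$. So
$|a|\le C\sigma$. We write $k=(z,y)\in\R\times\R^2$ in orthonormal coordinates with the $z$-axis
along $p$ (any axis if $p=0$), and put $e=|p|/\nu$. Squaring again and using $1-e^2=2a/\nu$, we
obtain
\begin{equation}\label{quadric}
|y|^2=a\big(a+2ez-2z^2/\nu\big)+O(N\delta),\qquad|z|\le2N.
\end{equation}

Let $C_1$ be a large absolute constant. If $|a|\le C_1\delta$, then all the points lie in a
cylinder of length $4N$ and radius $C\sqrt{N\delta}$. Since $N\delta\ge1$, their number is at most
$CN^2\delta$.

Now let $|a|>C_1\delta$. Put $\rho=\sqrt{|a|N}\le CN$, $\eta=\delta/|a|$, $z=NZ$ and $y=\rho Y$.
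Then $(Z,Y)$ lies in a fixed ball, and \eqref{quadric} reads
$$\Phi(Z,Y):=|Y|^2-P(Z)=O(\eta),\qquad
P(Z)=\frac a{|a|}\Big(\frac aN+2eZ-\frac{2N}\nu Z^2\Big).$$
The coefficients of $P$ are bounded, and $P'^2-2PP''=4e^2+8a/\nu=4$. On the level surface
$\Phi=s$ we thus have $P'^2-2P''|Y|^2=4-2sP''$. For small $|s|$, it follows that
$|\nabla\Phi|^2=P'^2+4|Y|^2$ is bounded from below. The Gaussian curvature of this surface of
revolution equals $4(4-2sP'')|\nabla\Phi|^{-4}$, so it is also bounded from below in any fixed
ball.

Let $\Psi=\chi_1(Z,Y)\chi(\Phi/(C\eta))$, where the cut-off function $\chi_1\ge0$ and the constant
$C$ are chosen so that $\Psi=1$ at all our points. If $C_1$ is large, only small values of $s$
occur on the support of $\Psi$. We claim that
\begin{equation}\label{decay}
|\widehat\Psi(\zeta)|\le C\eta(1+|\zeta|)^{-1}(1+\eta|\zeta|)^{-3}.
\end{equation}
Indeed, a smooth density on a surface in $\R^3$ with non-vanishing curvature has Fourier transform
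$O((1+|\zeta|)^{-1})$, see \cite[Chapter VIII]{St}. This is uniform here, because the surfaces
belong to a compact family. The co-area formula gives \eqref{decay} without its last factor. The
functions $\eta^3\partial^\alpha\Psi$ with $|\alpha|=3$ are sums of functions of the same type as
$\Psi$, and this supplies the last factor.

By the Poisson formula, the number of points is at most
$$N\rho^2\sum_{m\in2\pi\Z^3}|\widehat\Psi(\zeta_m)|,\qquad\zeta_m=(Nm_z,\rho m_y).$$
For $m\ne0$ we have $|\zeta_m|\ge c\rho$. For $r\ge c\rho$, the points $m$ with $|\zeta_m|\le r$
lie in a cylinder of radius $r/\rho$ and length $2r/N$. There are at most $C(r/\rho)^2(1+r/N)$ of
them. Summing \eqref{decay} over dyadic values of $r$, we bound the number of our points by
$$C\eta N\rho^2\Big(1+\sum_r\frac r{\rho^2}\Big(1+\frac rN\Big)(1+\eta r)^{-3}\Big)
\le C\Big(N^2\delta+N+\frac{|a|}\delta\Big).$$
Since $|a|\le C\sigma$, condition \eqref{delta} shows that the right-hand side is at most
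$CN^2\delta$. This proves Lemma \ref{Lem.lat}.\qed

\end{document}
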